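\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\Push}{\texttt{Push}}
\newcommand{\Flood}{\texttt{Flooding}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}

\title{Push Keeps Up with Flooding under Every Random-Walk Mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Flood{} is the fastest way to spread a rumor in a dynamic network, but every informed node uses all its links in every round. The \Push{} protocol uses one. Clementi et al.\ proved that \Push{} is fast on evolving graphs with independent edges. They asked what happens when edges are dependent, in particular in geometric mobile networks.

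We consider $n$ nodes with transmission radius $r$ that perform independent random walks on a torus of area $n$. The step distribution is \emph{arbitrary}: it may be heavy-tailed, singular or biased, and it may depend on $n$. We prove that if $r$ is at least a constant times the connectivity radius and \Flood{} completes in $T$ rounds with high probability, then \Push{} completes in $O((T+\log n)\log n)$ rounds with high probability. The logarithmic factor is optimal. Under a mild smoothness condition on the steps, the slowdown is polylogarithmic for every $r\ge1$, although the network may then be disconnected in every round.

No such comparison holds for general dependent edges. There is a sparse, reversible, rapidly mixing evolving graph on which \Push{} is exponentially slower than \Flood. We show instead that on every stationary Markovian evolving graph \Push{} completes in $O(\gamma^{-1}\log n)$ rounds, where $\gamma$ is a dynamic spectral gap.
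\end{abstract}

\section{Introduction}

\subsection{Context and Objective}

In the \Push{} protocol one source node starts with a rumor. In each round, every informed node calls a uniformly random neighbor and informs it. In the \Flood{} protocol every informed node informs all its neighbors. No protocol that forwards the rumor by one hop per round is faster than \Flood. The \Flood{} time is therefore the natural benchmark in a network whose links change, and the ratio between the two completion times is the price of sending one message at a time.

Clementi et al.~\cite{C+16} studied \Push{} on \emph{edge-Markovian} graphs, where edges independently appear with probability $p$ and disappear with probability $q$. For $p\ge1/n$ and constant $q$ they obtained completion time $O(\log n)$, and they noted that \Push{} then loses at most a logarithmic factor to \Flood. Sharper or more general results for independent edges are in~\cite{DK17,B25}. The main question left open in~\cite{C+16} is the analysis of \Push{} when edges are dependent, with geometric mobile networks as the leading example.

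For mobile networks, most of what is known concerns \Flood{} and its variants under steps of a single scale. The connected regime is treated in~\cite{CMPS11}. Sparse networks of bounded-step, lattice or Brownian walkers are treated in~\cite{KS05,CPS09,PPPU11,L+12,PSSS13,GS18}, interacting diffusions in~\cite{SDH26}, and random-direction motion in~\cite{JMR10}. For gossip, Mans and Pourmiri~\cite{MP21} proved that asynchronous rumor spreading takes time $O(\sqrt n/r+\log n)$ above the connectivity radius. Bounded-speed mobility was also analyzed, up to logarithmic factors, in~\cite{ZZD12,CSA12}.

For general evolving graphs, Giakkoupis, Sauerwald and Stauffer~\cite{GSS14} bound the rumor spreading time through the conductances of the snapshots, provided that degrees stay nearly fixed. Clementi, Silvestri and Trevisan~\cite{CST12} bound the \Flood{} time through the mixing time and a measure of edge correlation.

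These results either treat one mobility rule at a time or give a bound that can be far from the \Flood{} time. Our objective is to compare \Push{} with \Flood{} directly, for all random-walk mobility rules at once, without having to know either completion time.

\subsection{Framework}

Let $\TT=(\mathbb R/\sqrt n\,\mathbb Z)^2$, let $1\le r\le\sqrt n$, and let $\mu$ be a Borel probability measure on $\TT$. The \emph{mobile network} $\mathcal G(n,r,\mu)$ has $n$ nodes, placed independently and uniformly at time $0$. In round $t=1,2,\dots$ every node first takes an independent step with law $\mu$. Nodes at distance at most $r$ are then adjacent, and the nodes that were informed before the round transmit. The snapshots become connected at $r=\Theta(\sqrt{\log n})$. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-n^{-b}$ for a constant $b>0$.

Below the connectivity radius we need some real motion. We call $\mu$ \emph{$\beta$-diffuse} if it is at least $\beta$ times the uniform law on a planar disk of radius at least $1$, projected to $\TT$. Uniform, Gaussian and isotropic stable steps (L\'evy flights) of scale at least $1$ are $\beta$-diffuse for a constant $\beta$. The conditions ``$r\ge1$ and $\mu$ diffuse'' play the role of ``$p\ge1/n$ and $q$ constant'' in~\cite{C+16}.

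\paragraph{Remark.}
In a static graph of small degree, \Push{} can follow a \Flood{} path by waiting at each node for the right call. In a mobile network the path is gone by then. Waiting at a \emph{place} does not work either, because informed nodes may scatter across the torus before they have called anybody nearby. Expansion arguments do not give the comparison, since \Flood{} can exploit rare long jumps that contribute almost nothing to the expansion.

\subsection{Our results}

Our main result is Theorem~\ref{thm:main}. Suppose that \Flood{} completes on $\mathcal G(n,r,\mu)$ within $T$ rounds w.h.p. Then w.h.p.\ \Push{} completes within
\begin{itemize}
\item $O((T+\log n)\log n)$ rounds, for \emph{every} $\mu$, if $r\ge R\sqrt{\log n}$ for an absolute constant $R$;
\item $O((T+\log n)\log^6n)$ rounds, for every diffuse $\mu$ and every $r\ge1$.
\end{itemize}
The factor $\log n$ in the first bound cannot be reduced (Theorem~\ref{thm:tight}). For steps uniform in a disk of radius $\rho$, the torus version of the model of~\cite{CMPS11}, we find the exact order $\Theta(\sqrt n/(r+\rho)+\log n)$ in the connected regime (Theorem~\ref{thm:disk}). For $\rho=O(r)$ this is the synchronous counterpart of~\cite{MP21}.

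The comparison needs the geometry. Theorem~\ref{thm:sep} gives a reversible Markovian evolving graph with polylogarithmic degree, mixing time and \Flood{} time on which \Push{} needs $n^{\Omega(1)}$ rounds.

For arbitrary dependent edges we prove a bound of a different kind. \Push{} completes in $O(\gamma^{-1}\log n)$ rounds, where $\gamma$ is a spectral gap that combines the expansion of the snapshots with the unpredictability of the dynamics (Theorem~\ref{thm:gap}). In particular, $O(\log n)$ rounds suffice whenever the mean network is an expander and the relaxation time is constant, however the edges are correlated.

The proof of Theorem~\ref{thm:main} follows a Laplace transform of the number of informed nodes in a random test set, backward in time. The main idea is that the independent motion of the informed nodes can be exchanged for one \emph{common} random translation of the test set. A translation does not affect whether a set covers the torus, so the test set can wait, up to translation, while \Push{} catches up.

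Backward duality and Laplace functionals are classical tools for particle systems~\cite{L85}. Theorem~\ref{thm:gap} uses random pairwise averaging as in~\cite{BGPS06}, a second moment over two walkers as in~\cite{GS15}, and Kuulasmaa's comparison principle~\cite{K82}.

\paragraph{Structure of the paper.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:warm} develops the backward method and applies it to steps in a disk. Section~\ref{sec:main} treats arbitrary steps, and Section~\ref{sec:gen} treats general Markovian evolving graphs. Section~\ref{sec:conc} lists what remains open. Four elementary facts are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

Logarithms are natural, $n$ is large, and $c,C$ denote positive absolute constants. Let $x_u(t)$ be the position of node $u$ at time $t$, and let $I_t$ be the set of nodes informed by \Push{} at the end of round $t$. For $B\subseteq\TT$ and $a>0$ put
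\[
N_t(B)=|\{u\in I_t: x_u(t)\in B\}|,\qquad L_t(a,B)=\Ex\, e^{-aN_t(B)} .
\]
We write $\xi$ for a step with law $\mu$, and $\mu^{*k}$ for the law of a sum of $k$ steps.

We divide $\TT$ into half-open square \emph{cells} of side $s\le\sqrt n/3$, with $\sqrt n/s$ an integer, and put $M=s^2$. Every interval $[x/2,x]$ with $0<x\le\sqrt n/3$ contains such an $s$. A \emph{patch} is a set $B=z+A$, where $z\in\TT$ and $A$ is a union of cells. We regard $z$ and $A$ as part of the data. The translated cells that form $B$ are its \emph{tiles}. Let $D(A)=A+[-s,s]^2$, which adds to $A$ the eight neighbors of each of its cells, and let $B^+=z+D(A)$.

Put $\Delta=C_0(r^2+\log n)$, with $C_0\ge1$ as in Observation~\ref{obs:reg}. A time is \emph{regular} if at that time
\begin{itemize}
\item[(R1)] every translate of a cell contains between $M/8$ and $5M$ nodes, and
\item[(R2)] every disk of radius $r$ contains at most $\Delta$ nodes.
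\end{itemize}
Let $\beta_0\le1/8$ be the absolute constant of Observation~\ref{obs:diffuse}, and set
\[
\lambda=\frac{\beta_0}{256},\qquad C_1=\frac{40}{\lambda},\qquad
\theta=\frac{\beta_0r^2}{2^{18}\Delta},\qquad \eta=\frac{\beta_0\theta}{64},\qquad
\alpha=\frac{C_1\log n}{M}.
\]
Thus $\eta=\Theta\big(r^2/(r^2+\log n)\big)$. Let $U$ be the uniform law on $[-2s,2s]^2$, projected to $\TT$.

\begin{definition}[Admissible scale]
A pair $(s,k)$, with $k$ a positive integer, is \emph{admissible} if $r\le6s$, $\alpha\le\eta^2$, and one of the following holds:
\begin{itemize}
\item[(A)] $k=1$ and $r\ge3s$;
\item[(B)] $\mu^{*k}\ge\beta_0\,\nu*U$ for some probability measure $\nu$.
\end{itemize}
We let $Z$ have law $\mu^{*k}$. We let $Z'$ have law $\mu$ in case (A) and law $\nu$ in case (B).
\end{definition}

We fix an absolute constant $R$ such that $\alpha\le\eta^2$ whenever $r\ge R\sqrt{\log n}$ and $s\ge r/6$. For every $r\ge1$, the inequality $\alpha\le\eta^2$ also holds once $s^2\ge C\log^3n$. At an admissible scale, each time is regular with probability at least $1-n^{-20}$ (Observation~\ref{obs:reg}).

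\section{Warm up: the backward method and steps in a disk}\label{sec:warm}

Throughout this section $(s,k)$ is admissible. The first lemma says that in $k$ rounds the informed nodes that arrive in a patch multiply, unless the patch already holds so many of them that the Laplace transform is negligible.

\begin{lemma}[One block of rounds]\label{lem:block}
Let $B$ be a patch, let $\alpha\le a\le\eta$, and put
\[
g_B(y)=(1+\eta)\,\Pb(y+Z\in B)+\eta\,\Pb(y+Z'\in B^+).
\]
Then, for every $t\ge0$,
\[
L_{t+k}(a,B)\le\Ex\exp\Big(-a\sum_{u\in I_t}g_B(x_u(t))\Big)+3n^{-20}.
\]
\end{lemma}

\begin{proof}
Condition on the process up to time $t$, and write $I=I_t$ and $W=[n]\setminus I$. Let $N^\circ(A)$ count the nodes of $I$ that lie in $A$ at time $t+k$. Let $j(z)$ count the nodes of $I$ within distance $r$ of $z$ at that time. Then $N_{t+k}(B)$ is at least $N^\circ(B)$ plus the number of nodes of $W$ in $B$ that are called by $I$ in round $t+k$. Discarding the outcomes in which time $t$ or time $t+k$ is not regular costs $2n^{-20}$.

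\smallskip\noindent\emph{Case (A).}
Condition also on the positions at time $t+1$. If some tile contains at least $M/16$ nodes of $I$, then $e^{-aN_{t+1}(B)}\le e^{-\alpha M/16}\le n^{-20}$.

Otherwise every tile contains at least $M/16$ nodes of $W$. Each point of $B^+$ is within distance $2\sqrt2s\le r$ of all the points of some tile. The sum of $j(x_w(t+1))$ over the nodes $w\in W$ in $B$ is therefore at least $N^\circ(B^+)M/16$. By Observation~\ref{obs:calls} and $M\ge r^2/36$, the conditional mean of $e^{-aN_{t+1}(B)}$ is at most
\begin{equation}\label{eq:A}
\exp\big(-aN^\circ(B)-a\theta N^\circ(B^+)\big).
\end{equation}

\noindent\emph{Case (B).}
Let $Q$ be a tile. Applying (R1) to $Q-Z'$ gives
\[
\sum_{u\in[n]}\Pb(x_u(t)+Z'\in Q)\ge M/8 .
\]
So one of the sets $I$ and $W$ contributes at least $M/16$ to this sum. From any point of $Q$, a step with law $U$ has density at least $1/(16M)$ on all of $Q$. Hence the mean measure of the positions of that set at time $t+k$ is at least $\lambda$ times Lebesgue measure on $Q$.

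If the set is $I$ for some tile, then $\Ex N^\circ(B)\ge\lambda M$. Observation~\ref{obs:moves} then gives $\Ex e^{-aN^\circ(B)}\le e^{-a\lambda M/2}\le n^{-20}$.

Otherwise the mean measure of $W$ is at least $\lambda$ times Lebesgue measure on all of $B$. Condition on the positions of $I$ at time $t+k$. We may assume $j\le\Delta$ everywhere, since otherwise that time is not regular. Apply Observation~\ref{obs:calls}, and then average over the independent positions of the nodes of $W$. The mean of $e^{-aN_{t+k}(B)}$, restricted to regular outcomes, is at most
\[
e^{-aN^\circ(B)}\prod_{w\in W}\Ex\Big[1-\frac{a}{4\Delta}\,(\ind_B\, j)(x_w(t+k))\Big]
\le\exp\Big(-aN^\circ(B)-\frac{a\lambda}{4\Delta}\int_Bj\Big).
\]
Since $r\le6s$, a disk of radius $r$ centered in a tile contains a square of side $r/12$ inside that tile. Thus $\int_Bj\ge N^\circ(B)r^2/144$, and the last expression is at most
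\begin{equation}\label{eq:B}
\exp\big(-a(1+\theta)N^\circ(B)\big).
\end{equation}

\noindent\emph{Averaging over the motion of $I$.}
Both \eqref{eq:A} and \eqref{eq:B} have the form $\exp(-\sum_{u\in I}\varphi_u)$, with independent variables $0\le\varphi_u\le2a$. We claim that, for $y=x_u(t)$,
\[
\Ex\varphi_u\ge a\big[(1+\theta/2)\,\Pb(y+Z\in B)+2\eta\,\Pb(y+Z'\in B^+)\big].
\]
In case (A) this follows from $B\subseteq B^+$. In case (B), if $y+Z'\in B^+$ then $y+Z'+[-2s,2s]^2$ contains a tile. Hence $\Pb(y+Z\in B)\ge(\beta_0/16)\,\Pb(y+Z'\in B^+)$, and the claim follows from $\beta_0\theta/32=2\eta$.

As $a\le\eta\le\theta/64$, we get $(1-a)\Ex\varphi_u\ge a\,g_B(y)$. Observation~\ref{obs:moves} completes the proof.
\end{proof}

The next lemma exchanges independent motion for a random test set. It requires only first moments of that set, so its points may be correlated in any way.

\begin{lemma}[One step backward]\label{lem:back}
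Let $B$ and $a$ be as in Lemma~\ref{lem:block}. Let $(a',B')$ be a random pair, independent of the network and the protocol, such that
\begin{equation}\label{eq:move}
\Ex\big[a'\,\ind\{y\in B'\}\big]\le a\,g_B(y)\qquad\text{for all }y\in\TT .
\end{equation}
Then $L_{t+k}(a,B)\le\Ex\,L_t(a',B')+3n^{-20}$.
\end{lemma}

\begin{proof}
Given the process up to time $t$, inequality \eqref{eq:move} and Jensen's inequality give
\[
\exp\Big(-a\sum_{u\in I_t}g_B(x_u(t))\Big)\le\exp\big(-\Ex'[a'N_t(B')]\big)\le\Ex'e^{-a'N_t(B')},
\]
where $\Ex'$ averages over $(a',B')$. Now apply Lemma~\ref{lem:block}.
\end{proof}

A \emph{move} is a random transition $(a,B)\mapsto(a',B')$ that satisfies \eqref{eq:move}, and in which $B'$ is a patch and $\alpha\le a'\le\eta$. Two moves are immediate from the definition of $g_B$:
\begin{align*}
\text{\emph{idle}:}&\quad (a,B)\mapsto\big(\min\{\eta,(1+\eta)a\},\,B-Z\big),\\
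\text{\emph{dilate}:}&\quad (\eta,B)\mapsto\big(\eta^2,\,B^+-Z'\big).
\end{align*}
Idling raises the weight $a$ and only translates the patch. Dilating spends weight to enlarge the patch. A \emph{plan} chooses each move according to the outcomes of the earlier ones, and every move uses fresh randomness.

\begin{lemma}[From a plan to the completion time]\label{lem:plan}
Let $\ell\le n^2$. Suppose that for every cell $Q$ some plan leads from $(\alpha,Q)$ to $(\eta,\TT)$ within $\ell$ moves, with probability at least $1-n^{-10}$. Then \Push{} completes in $O\big(k(\ell+\eta^{-2}\log n)\big)$ rounds w.h.p.
\end{lemma}

\begin{proof}
Idling fixes $(\eta,\TT)$, so we may assume that each plan makes exactly $\ell$ moves. Iterating Lemma~\ref{lem:back} gives, for $t\ge k\ell$,
\[
L_t(\alpha,Q)\le L_{t-k\ell}(\eta,\TT)+n^{-10}+3\ell n^{-20}.
\]
Since $g_\TT\ge1+\eta$ and $|I_t|\ge1$, Lemma~\ref{lem:block} gives
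\[
L_{t+k}(\eta,\TT)\le e^{-\eta^2}L_t(\eta,\TT)+3n^{-20}.
\]
Therefore $L_t(\alpha,Q)\le3n^{-10}$ for all $t\ge t_0:=k(\ell+\lceil10\eta^{-2}\log n\rceil)$.

Call a time \emph{full} if every cell contains at least $M/C_1$ informed nodes. We have $e^{\alpha M/C_1}=n$, and there are at most $n$ cells. By Markov's inequality, each $t\ge t_0$ is full with probability at least $1-3n^{-8}$.

Let $v$ be uninformed at a full time $t$. Condition on the past and on $z=x_v(t+k)$. The number $j$ of nodes of $I_t$ within distance $r$ of $z$ at time $t+k$ is a sum of independent indicators, and $\Ex j\ge cr^2$. Indeed, in case (A) the square $z-\xi+[-s,s]^2$ contains a cell for every value of $\xi$, so $\Ex j\ge M/C_1$. In case (B) the same reasoning, applied to $Z'$, shows that the mean measure of $I_t$ at time $t+k$ is at least $\beta_0/(16C_1)$ times Lebesgue measure.

Hence the probability that time $t+k$ is regular and $v$ is still uninformed is at most
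\[
\Ex e^{-j/\Delta}\le e^{-\Ex j/(2\Delta)}\le e^{-c\eta}.
\]
We apply this to $O(\eta^{-1}\log n)$ consecutive blocks after $t_0$, and take a union bound over the nodes and over the times that are not full or not regular.
\end{proof}

\begin{theorem}\label{thm:disk}
Let $R\sqrt{\log n}\le r\le\sqrt n$, and let $\mu$ be uniform on the disk of radius $\rho$ around the origin, where $0\le\rho\le\sqrt n$. Then w.h.p.\ the completion time of \Push{} is $\Theta\big(\sqrt n/(r+\rho)+\log n\big)$.
\end{theorem}

\begin{proof}
Take $k=1$. If $\rho\le r$, choose $s\in[r/6,r/3]$, so that (A) holds. Otherwise choose $s\in[\rho/6,\rho/3]$. Then (B) holds with $Z'=0$, because $[-2s,2s]^2$ lies in the disk and covers more than $1/8$ of it. In both cases the scale is admissible and $\eta=\Theta(1)$.

Starting from $(\alpha,Q)$, idle $O(\log n)$ times to reach weight $\eta$. Then dilate $\sqrt n/s$ times, restoring the weight by $O(1)$ idle moves after each dilation. This leads to $(\eta,\TT)$, so Lemma~\ref{lem:plan} gives the upper bound.

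For the lower bound, the number of informed nodes at most doubles in a round. Moreover, at time $t$ all of them lie within distance $t(r+\rho)$ of the initial position of the source. By (R1), some node is at distance at least $\sqrt n/4$ from that position.
\end{proof}

\section{Arbitrary step distributions}\label{sec:main}

We now add a third move, which runs one round of node motion backward at the full strength of \Flood. Let $(s,k)$ be admissible and put $m=\lceil5M\rceil$. Give every cell $Q$ independent steps $\xi_{Q,1},\dots,\xi_{Q,m}$ with law $\mu$. For a union of cells $A$, define
\[
J(A)=\bigcup\{Q: Q+\xi_{Q,i}\subseteq A\text{ for some }i\le m\},
\]
and extend this to patches by $J(z+A)=z+J(A)$. A union bound gives, for every patch $B$ and every point $y$,
\begin{equation}\label{eq:J}
\Pb(y\in J(B))\le m\,\Pb(y+\xi\in B).
\end{equation}
Let $\varepsilon=\eta^2/(\alpha m)=\Theta(\eta^2/\log n)$, and let $Z''$ have law $\mu^{*(k-1)}$. The third move is
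\[
\text{\emph{jump}:}\quad(\eta,B)\mapsto
\begin{cases}
(\alpha,\,J(B)-Z'')&\text{with probability }\varepsilon\ \text{(a \emph{success})},\\
(\eta,\,B-Z)&\text{otherwise.}
\end{cases}
\]
It satisfies \eqref{eq:move}, because \eqref{eq:J} gives
\[
\Ex[a'\ind\{y\in B'\}]\le(\eta+\varepsilon\alpha m)\,\Pb(y+Z\in B)=\eta(1+\eta)\,\Pb(y+Z\in B).
\]

The translations in the three moves change only the offset $z$ of a patch $z+A$. The set $A$ changes only through $D$ and independent copies of $J$. The next lemma shows that these two operations are at least as fast as \Flood.

\begin{lemma}[Flooding backward]\label{lem:flood}
Let $0<b\le1$. Suppose that \Flood{} completes within $T\le n$ rounds with probability at least $1-n^{-b}$, and put $T_1=\lceil30/b\rceil T$. Then, for every cell $Q'$, applying $T_1$ independent copies of $J\circ D^7$ to $Q'$ yields $\TT$ with probability at least $1-n^{-15}$.
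\end{lemma}

\begin{proof}
Let $J_1,J_2,\dots$ be independent copies of $J$. Write $Q\to_iQ'$ if $Q\subseteq J_i(D^7(Q'))$. These relations between cells are i.i.d., and their law is invariant under translations of the grid.

Generate the network from the same variables. In round $i$, the nodes that were in $Q$ at time $i-1$ take, in order of their names, the steps that $J_i$ assigns to $Q$. If there are more than $m$ such nodes, the others take fresh steps. This gives the correct law.

Suppose that time $i-1$ is regular, and that a node from $Q$ takes the step $\xi$ and lands within distance $r\le6s$ of a point of $Q'$. Then $Q+\xi\subseteq Q'+[-7s,7s]^2$, so $Q\to_iQ'$. Consequently, if the times $0,\dots,T$ are regular and \Flood{} has completed by time $T$, then the initial cell of the source reaches every cell by a chain $\to_1\cdots\to_T$. That initial cell is independent of the $J_i$. By invariance, any fixed cell reaches all cells in $T$ steps with probability at least $1-2n^{-b}$.

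Every cell has a successor at every step. Also, a given cell $Q'$ has no predecessor at a given step with probability at most $e^{-m}\le n^{-20}$. To see this, let $y_Q$ be the center of $Q$. The event $y_Q+\xi_{Q,i}\in Q'$ makes $Q$ a predecessor of $Q'$, these events are independent, and $\sum_Q\Pb(y_Q+\xi\in Q')=1$.

Fix $Q$ and split the $T_1$ steps into $\lceil30/b\rceil$ groups of $T$ steps. In each group, whatever happened before, the set reached from $Q$ becomes the set of all cells with probability at least $1-2n^{-b}$. It then stays so, as long as every cell has a predecessor. Hence $Q$ fails to reach all cells in $T_1$ steps with probability at most $(2n^{-b})^{\lceil30/b\rceil}+T_1n^{-19}\le n^{-16}$.

So, with probability at least $1-n^{-15}$, every cell reaches $Q'$. Since $J$ and $D$ are monotone, this implies $(J_1D^7)\circ\cdots\circ(J_{T_1}D^7)(Q')=\TT$.
\end{proof}

\begin{theorem}\label{thm:main}
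Let $b,\beta>0$ be constants. Suppose that \Flood{} completes on $\mathcal G(n,r,\mu)$ within $T$ rounds with probability at least $1-n^{-b}$.
\begin{enumerate}
\item If $r\ge R\sqrt{\log n}$, then \Push{} completes in $O((T+\log n)\log n)$ rounds w.h.p.
\item If $r\ge1$ and $\mu$ is $\beta$-diffuse, then \Push{} completes in $O((T+\log n)\log^6n)$ rounds w.h.p.
\end{enumerate}
The implied constants depend only on $b$ and, in the second case, on $\beta$.
\end{theorem}

\begin{proof}
Let $(s,k)$ be admissible. We may assume $b\le1$. First let $T\le n$. Starting from $(\alpha,Q)$, repeat the following $T_1$ times: dilate seven times, then jump until a success occurs. Whenever the weight is below $\eta$, idle until it equals $\eta$. By Lemma~\ref{lem:flood}, this plan ends at $(\eta,\TT)$ with probability at least $1-n^{-15}$.

There are $O(T)$ runs of idle moves, each of length $O(\eta^{-1}\log n)$. By the Chernoff bound, the $T_1$ successes need $O((T+\log n)/\varepsilon)$ jumps, with probability at least $1-n^{-11}$. Thus Lemma~\ref{lem:plan} applies with $\ell=O((T+\log n)\eta^{-2}\log n)$. It shows that w.h.p.\ \Push{} completes in
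\begin{equation}\label{eq:time}
O\big(k\,\eta^{-2}(T+\log n)\log n\big)
\end{equation}
rounds. If $T>n$, the plan with $\sqrt n/s$ dilations and no jumps already gives \eqref{eq:time}.

For the first claim, choose $s\in[r/6,r/3]$ and $k=1$. Then (A) holds and $\eta=\Theta(1)$.

For the second claim we may assume $r<R\sqrt{\log n}$. We have $\eta\ge c/\log n$. Choose $s^2=\Theta(\log^3n)$, large enough that $\alpha\le\eta^2$. By Observation~\ref{obs:diffuse}, (B) holds with $k=O(\beta^{-1}\log^3n)$. In both cases \eqref{eq:time} gives the stated bound.
\end{proof}

The logarithmic factor is really lost when long jumps are rare for one node but common in a whole neighborhood.

\begin{theorem}\label{thm:tight}
Let $r=n^{0.3}$. Let a step be uniform in the disk of radius $\rho=n^{0.4}$ around the origin with probability $n^{-0.3}$, and zero otherwise. Then w.h.p.\ \Flood{} completes in $O(n^{0.1})$ rounds, while \Push{} needs $\Omega(n^{0.1}\log n)$ rounds.
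\end{theorem}

\begin{proof}
Take $s\in[r/6,r/3]$, and call a cell \emph{saturated} if all its nodes are informed. Under \Flood, a cell that contains an informed node after the nodes have moved is saturated at the end of that round. Suppose that $Q$ is saturated at a regular time. A given cell within distance $\rho/2$ of $Q$ receives no node from $Q$ in the next round with probability at most
\[
\exp\Big(-\frac M8\,n^{-0.3}\,\frac{M}{\pi\rho^2}\Big)=e^{-\Omega(n^{0.1})}.
\]
So w.h.p.\ all cells are saturated after $O(\sqrt n/\rho)$ rounds.

For \Push, let $t=\lfloor0.01\,n^{0.1}\log n\rfloor$. To each $\sigma\in\{0,1\}^t$ associate a token that starts at the source. In round $i$ the token moves with its holder. If $\sigma_i=1$, it then passes to the node that its holder calls, if there is one. Every node of $I_t$ holds a token at time $t$.

The holder is determined before it moves, so the steps of each token are i.i.d.\ with law $\mu$. The probability that some token takes at least $n^{0.1}/10$ nonzero steps is therefore at most $4^t\,n^{-0.03n^{0.1}}=e^{-\Omega(n^{0.1})}$. If no token does, all informed nodes are within distance $tr+\sqrt n/10<\sqrt n/4$ of the initial position of the source. By (R1), some node is then uninformed.
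\end{proof}

\section{General Markovian evolving graphs}\label{sec:gen}

Let $(X_t)$ be a stationary Markov chain with kernel $P$, and let the graph in round $t$ be $G(X_t)$, for an arbitrary measurable map $G$ into the graphs on $[n]$. In this generality \Flood{} is no longer a guide to \Push.

\begin{theorem}\label{thm:sep}
For infinitely many $n$ there is a reversible such chain, with mixing time $O(\log n)$ and maximum degree $O(\log^3n)$, on which w.h.p.\ \Flood{} completes in $O(\log^2n)$ rounds while \Push{} needs at least $n^{1/7}$ rounds.
\end{theorem}

\begin{proof}
Let $H=2^\ell$. A \emph{cluster} is a complete binary tree with $H$ leaves, in which each leaf starts a path with $\ell$ edges, called a \emph{tail}. Every vertex of a tail also has $\ell^3$ pendant neighbors. Take $H$ clusters, so that $n=\Theta(H^2\ell^4)$.

The state is the index $h\in[H]$ of a cluster, called the \emph{hub}. In each round it is redrawn uniformly with probability $1/\ell$. The graph consists of the clusters and, for each $i\ne h$, an edge from the root of cluster $i$ to the end of the $i$-th tail of the hub. The claims on reversibility, mixing time and degree are clear.

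Every snapshot has diameter at most $12\ell$, and it stays unchanged for $12\ell$ rounds with constant probability. So \Flood{} completes in $O(\ell^2)$ rounds w.h.p.

Call the periods between redraws \emph{epochs}, and consider the first $\lfloor H^{1/3}\rfloor$ of them. W.h.p.\ their hubs are distinct and differ from the cluster of the source, and each epoch lasts at most $\ell^2$ rounds. Suppose that the hub has no informed node when its epoch starts. To enter another uninformed cluster during the epoch, the rumor must traverse a whole tail outward. For a given tail this has probability at most $(\ell^2)^\ell(\ell^{-3})^\ell=\ell^{-\ell}$, so w.h.p.\ it never happens. By induction, only the cluster of the source and the hubs used so far contain informed nodes. Hence \Push{} needs at least $\lfloor H^{1/3}\rfloor\ge n^{1/7}$ rounds.
\end{proof}

We now give a bound that is valid for every chain. Let $w_x(u,v)=1/\max\{\deg u,\deg v\}$ if $\{u,v\}$ is an edge of $G(x)$, and $w_x(u,v)=0$ otherwise. For $f\in\mathbb R^n$ put
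\[
\cE_x(f)=\sum_{\{u,v\}}w_x(u,v)(f_u-f_v)^2 .
\]
Since $\sum_vw_x(u,v)\le1$, we have $\cE_x(f)\le2|f|^2$.

\begin{definition}[Dynamic spectral gap]
Let $f$ range over the maps from states to vectors of $\mathbb R^n$ with zero coordinate sum such that $0<\|f\|^2:=\Ex|f(X_0)|^2<\infty$. Put
\[
\gamma=\inf_f\ \frac{\big(\|f\|^2-\|Pf\|^2\big)+\Ex\,\cE_{X_0}(f(X_0))}{\|f\|^2}.
\]
\end{definition}

The first term is the mean conditional variance of $f(X_1)$ given $X_0$. So $\gamma$ is small only if some labeling of the nodes, which may depend on the state, is both predictable in time and nearly constant along edges. For a static graph, $\gamma$ is the spectral gap of the weights $w$. Always $\gamma\le3$.

In round $i$, \emph{propose} each edge independently with probability $w_{X_i}(u,v)/4$. Say that $u$ \emph{reaches} $v$ by time $t$ if there is a path from $u$ to $v$ whose edges were proposed in strictly increasing rounds, all at most $t$.

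\begin{lemma}[Symmetric calls]\label{lem:sym}
The probability that \Push{} with source $u$ informs $v$ by time $t$ is at least the probability that $u$ reaches $v$ by time $t$.
\end{lemma}

\begin{proof}
Condition on the snapshots. Let every node that has a neighbor, informed or not, draw a call in every round. View calls as arcs, and proposed edges as pairs of opposite arcs. We replace calls by proposals one round at a time.

Fix the arcs of all rounds except round $i$. Let $S$ be the set of nodes reached from $u$ before round $i$, and let $S'$ be the set of nodes from which $v$ is reached after round $i$. If $S$ and $S'$ meet, round $i$ is irrelevant. Otherwise $v$ is reached exactly when round $i$ has an arc from $S$ to $S'$. With calls, there is no such arc with probability at most
\[
\exp\Big(-\sum_{S\times S'}w_{X_i}\Big)\le\prod_{S\times S'}(1-w_{X_i}/4).
\]
The right side is the corresponding probability with proposals.
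\end{proof}

\begin{theorem}\label{thm:gap}
From any source, \Push{} fails to complete within $t$ rounds with probability at most $n^3(1+\gamma/16)^{-t/2}$. In particular it completes in $O(\gamma^{-1}\log n)$ rounds w.h.p.
\end{theorem}

\begin{proof}
Keep a proposed edge if no other edge proposed in the same round touches it. The kept edges form a matching, and each edge is kept with probability at least $w/8$. Let $A_i$ be the orthogonal projection that averages the two coordinates of each edge kept in round $i$. If $A$ is such a matrix drawn in state $x$, then
\begin{equation}\label{eq:avg}
\Ex\big(|f|^2-|Af|^2\big)\ge\cE_x(f)/16 .
\end{equation}
We extend $|\cdot|^2$, $\|\cdot\|^2$ and $\cE_x$ to matrices by summing over columns. Put
\[
F_t=A_1\cdots A_t-\tfrac1n\ind\ind^{\top},\qquad K_t(x)=\Ex[F_tF_t^\top\mid X_0=x],\qquad \mathcal T_xK=\Ex[AKA].
\]
By the Markov property, $K_{t+1}=PH_t$, where $H_t(x)=\mathcal T_xK_t(x)$. The columns of $H_t(x)$ have zero sum.

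The map $K\mapsto AKA$ is an orthogonal projection for the Frobenius inner product. So $\mathcal T_x$ is self-adjoint with spectrum in $[0,1]$, where $1-y^2\ge y^2(1-y)$. For $H=\mathcal T_xK$, this and \eqref{eq:avg} give
\[
|K|^2-|H|^2\ge\langle H,H-\mathcal T_xH\rangle=\Ex\big(|H|^2-|AHA|^2\big)\ge\Ex\big(|H|^2-|AH|^2\big)\ge\cE_x(H)/16 .
\]
We average over $x$ and apply the definition of $\gamma$ to each column of $H_t$:
\[
\|K_t\|^2-\|K_{t+1}\|^2\ge\tfrac1{16}\,\Ex\,\cE_{X_0}(H_t(X_0))+\|H_t\|^2-\|PH_t\|^2\ge\tfrac{\gamma}{16}\|H_t\|^2\ge\tfrac{\gamma}{16}\|K_{t+1}\|^2 .
\]
Since $\|K_0\|^2=n-1$, it follows that
\[
\Ex|F_t|^2=\Ex\operatorname{tr}K_t(X_0)\le\sqrt n\,\|K_t\|\le n(1+\gamma/16)^{-t/2}.
\]
If $u$ does not reach $v$ by time $t$, then the $(u,v)$ entry of $F_t$ is $-1/n$. The expected number of such nodes $v$ is therefore at most $n^2\,\Ex|F_t|^2$. Lemma~\ref{lem:sym} concludes the proof.
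\end{proof}

Let $\Lambda$ be the $L^2$ norm of $P$ on functions of mean zero, and let $\tau=1/(1-\Lambda^2)$ be the \emph{relaxation time}. Let $\bar\gamma\le2$ be the spectral gap of the \emph{mean network}, that is, the minimum of $\Ex\,\cE_{X_0}(f)$ over fixed unit vectors $f$ with zero sum.

\begin{corollary}\label{cor:mean}
\Push{} completes in $O(\tau\bar\gamma^{-1}\log n)$ rounds w.h.p.
\end{corollary}

\begin{proof}
Write $f=\bar f+h$ with $\bar f=\Ex f(X_0)$. Then $\|f\|^2-\|Pf\|^2\ge\|h\|^2/\tau$, and
\[
\bar\gamma|\bar f|^2\le\Ex\,\cE_{X_0}(\bar f)\le2\,\Ex\,\cE_{X_0}(f(X_0))+4\|h\|^2 .
\]
Adding $\bar\gamma\|h\|^2\le2\|h\|^2$ to both ends shows that $\gamma\ge\bar\gamma/(6\tau)$.
\end{proof}

If the nodes are exchangeable, then $\bar\gamma=n\,\Ex\,w_{X_0}(1,2)$. For a stationary edge-Markovian graph with edge density $\tilde p=p/(p+q)$, Jensen's inequality gives $\bar\gamma\ge\min\{1,n\tilde p\}/4$, and $\Lambda=|1-p-q|$. When $\Lambda$ is bounded away from $1$, the corollary thus recovers Theorems 1--3 of~\cite{C+16} for a stationary start.

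\section{Conclusions}\label{sec:conc}

Above the connectivity radius, the price of replacing \Flood{} by \Push{} is a factor $O(\log n)$ for every random-walk mobility with $T\ge\log n$, and this is sharp. For diffuse steps the price stays polylogarithmic down to constant radius. For general dependent edges it can be polynomial, and the dynamic spectral gap gives a bound that is always valid.

Three cases are not covered by Theorem~\ref{thm:main}. The first is motion with memory, such as the random-direction model of~\cite{JMR10}. The second is a radius below the connectivity threshold with steps that are not diffuse, which includes slowly moving networks near the percolation threshold. The third is a domain with boundary, where translations are not available. We have not tried to optimize the exponent $6$.

\appendix
\section{A few observations}

\begin{obs}\label{obs:reg}
There is an absolute constant $C_0$ such that, if $M\ge10^4\log n$, each time is regular with probability at least $1-n^{-20}$.
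\end{obs}

\begin{proof}
At each time the positions are independent and uniform. Split every cell into four squares. By the Chernoff bound, with probability at least $1-n^{-21}$ each of these squares holds between $M/8$ and $M/2$ nodes. A translate of a cell contains one of them and meets at most nine, which gives (R1). For (R2), use a grid with side in $[r/2,r]$. A disk of radius $r$ meets at most $25$ of its squares, and with probability at least $1-n^{-21}$ each square holds $O(r^2+\log n)$ nodes.
\end{proof}

\begin{obs}\label{obs:calls}
Fix positions satisfying (R2) and disjoint sets of nodes $I$ and $W$. Let $j_w$ be the number of neighbors of $w$ in $I$. If the nodes of $I$ make their calls and $Y$ nodes of $W$ are called, then for $0<a\le1$,
\[
\Ex e^{-aY}\le\prod_{w\in W}\Big(1-\frac{aj_w}{4\Delta}\Big).
\]
\end{obs}

\begin{proof}
Since $j_w\le\Delta$, node $w$ is called with probability at least $1-e^{-j_w/\Delta}\ge j_w/(2\Delta)$. When balls are thrown independently into bins, with arbitrary distributions, the indicators of the nonempty bins are negatively associated~\cite{DR98}. So $\Ex e^{-aY}$ is at most its value for independent indicators with the same means. Finally, $1-e^{-a}\ge a/2$.
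\end{proof}

\begin{obs}\label{obs:moves}
If the variables $\varphi_u\in[0,2a]$ are independent, then $\Ex e^{-\sum_u\varphi_u}\le e^{-(1-a)\sum_u\Ex\varphi_u}$.
\end{obs}

\begin{proof}
For $\varphi\in[0,2a]$ we have $e^{-\varphi}\le1-\varphi+\varphi^2/2\le1-(1-a)\varphi$.
\end{proof}

\begin{obs}\label{obs:diffuse}
There is an absolute constant $\beta_0\in(0,1/8]$ with the following property. If $\mu$ is $\beta$-diffuse and $s\ge1$, then $\mu^{*k}\ge\beta_0\,\nu*U$ for some $k=O(s^2/\beta)$ and some probability measure $\nu$.
\end{obs}

\begin{proof}
Each step can be generated so that, with probability $\beta$, it is uniform in a fixed disk of radius $\rho\ge1$. We use the local limit theorem for bounded densities: the density of a normalized i.i.d.\ sum with finite variance converges uniformly to the Gaussian density (see~\cite[Chapter XV]{F71}). It provides absolute constants $j_0$ and $c$ such that, for $j\ge j_0$, a sum of $j$ disk steps has density at least $c/(j\rho^2)$ on a planar square of side $\sqrt j\,\rho$.

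Take $j=\max\{j_0,\lceil16s^2\rceil\}$. That square then contains a square, of at least a quarter of its area, whose side is a multiple of $4s$. The uniform law on the smaller square is a mixture of translates of $U$.

Among $k=\lceil2j/\beta\rceil$ steps, at least $j$ are disk steps with probability at least $1/2$. Given this event, the sum of the first $j$ disk steps is independent of the sum of all the other steps. The claim follows with $\beta_0=\min\{c/8,1/8\}$.
\end{proof}

\end{document}
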